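\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\x{\mathbf{x}}
\def\z{\mathbf{z}}
\def\eps{\varepsilon}
\def\D{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\title[Nonexistence of extremizers for convex arcs]{Nonexistence of extremizers for convex arcs:\\ the critical case and a global criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the Tomas--Stein inequality to have no extremizers on short arcs of a real-analytic convex curve around a minimum of the curvature. The condition also applies to smooth curves outside an exceptional class of infinite codimension, on which it can fail. We further show that an explicit pointwise lower bound for the curvature, sharp to second order, determines the optimal constant and excludes extremizers on the whole arc.
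\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma\subset\R^2$ be a compact arc of a smooth convex curve, with arclength measure $\sigma$ and curvature $\kappa>0$. Write $\widehat{f\sigma}(\xi)=\int e^{-i\xi\cdot p}f(p)\,d\sigma(p)$, and let $\mathbf C[\Gamma]$ be the least constant in the Tomas--Stein inequality \cite{T}
\begin{equation}\label{TS}
\|\widehat{f\sigma}\|_{L^6(\R^2)}\leq \mathbf C[\Gamma]\,\|f\|_{L^2(\sigma)}.
\end{equation}
A nonzero function that gives equality is an \emph{extremizer}. A sequence of unit vectors $f_n$ is \emph{extremizing} if $\|\widehat{f_n\sigma}\|_6\to\mathbf C[\Gamma]$, and it \emph{concentrates at $p$} if $|f_n|^2\sigma$ tends weakly to the Dirac mass at $p$. The best value that can be reached by concentrating at a point of curvature $\lambda$ is Foschi's constant \cite{F} for the osculating parabola,
$$\mathbf C_F[\lambda]=\Big(\frac{(2\pi)^3}{\sqrt3\,\lambda}\Big)^{1/6}.$$

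Let $p_0$ be a minimum of the curvature, and put
$$\lambda=\kappa(p_0),\qquad k_n=\lambda^{-n-1}\frac{d^n\kappa}{ds^n}(p_0),$$
where $s$ is arclength. Oliveira e Silva \cite{OS1} proved that an arc without collinear tangents has extremizers if $k_2<3/2$ at its points of least curvature.\footnote{These points must be understood to be interior to the arc; see Theorem \ref{local}(iii).} In \cite{OS2} he proved that short arcs around $p_0$ have no extremizers if $k_2>3$, and asked what happens for $3/2\le k_2\le3$. His proof follows Foschi \cite{F} and Quilodr\'an \cite{Q}, and bounds $\sigma*\sigma*\sigma$ by its value at $3p_0$. Such a bound fails when $k_2<3$. The later nonexistence theorem of Oliveira e Silva and Quilodr\'an \cite{OSQ}, for projection measure on convex perturbations of the parabola, also rests on a pointwise bound for the triple convolution.

We answer this question. The value $k_2=3/2$ is the delicate one: there the answer depends on an infinite sequence of further invariants.

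\begin{definition}\label{types}
Let $p_0$ be a local minimum of $\kappa$ on $\Gamma$. A \emph{cap} is a compact subarc which is a neighborhood of $p_0$ in $\Gamma$. The point $p_0$ is of \emph{existence type} if all sufficiently short caps have extremizers. It is of \emph{nonexistence type} if, on all sufficiently short caps, the optimal constant is $\mathbf C_F[\lambda]$, there are no extremizers, and every extremizing sequence concentrates at $p_0$.
\end{definition}

The following classification is our main result.

\begin{theorem}\label{local}
There are universal polynomials
$$A_1=\frac{3-2k_2}{6},\qquad A_2=\frac{501+16k_3^2-26k_4}{432},\qquad A_j=\widetilde A_j(k_3,\dots,k_{2j-1})-c_jk_{2j}\quad(j\geq3),$$
with $c_j>0$, such that the following holds at every local minimum $p_0$ of $\kappa$ on $\Gamma$.
\begin{itemize}
\item[(i)] Suppose that $p_0$ is an interior point and that some $A_j$ is nonzero. Then $p_0$ is of nonexistence type if the first nonzero $A_j$ is negative, and of existence type if it is positive.
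\item[(ii)] Suppose that $p_0$ is an interior point and that all $A_j$ vanish. If $\Gamma$ is real-analytic near $p_0$, then $p_0$ is of nonexistence type. There are smooth arcs for which all $A_j$ vanish and $p_0$ is of existence type.
\item[(iii)] Suppose that $p_0$ is an endpoint. Then $p_0$ is of existence type if $k_1=k_2=0$, and of nonexistence type otherwise.
\end{itemize}
\end{theorem}

The local problem is thereby settled for every real-analytic arc. In particular, the hypothesis $k_2>3$ of \cite{OS2} can be replaced by $k_2>3/2$, and both types occur when $k_2=3/2$.

Our second result does not require passing to a short cap.

\begin{theorem}\label{global}
Let $p_0\in\Gamma$ and $\lambda=\kappa(p_0)$, and let $\theta(p)$ be the angle through which the tangent turns between $p_0$ and $p$. Assume that
\begin{equation}\label{barrier}
\frac{\lambda}{\kappa(p)}\leq 1-3\tan^2\frac{\theta(p)}2\qquad\text{for all }p\in\Gamma.
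\end{equation}
Then $\mathbf C[\Gamma]=\mathbf C_F[\lambda]$, inequality \eqref{TS} has no extremizers, and every extremizing sequence concentrates at $p_0$.
\end{theorem}

Condition \eqref{barrier} involves no derivatives of $\kappa$, and it allows any total turning less than $2\pi/3$. Its right side is $1-\frac34\theta^2+O(\theta^4)$. By \cite{OS1}, the coefficient $\frac34$ cannot be lowered.

Theorem \ref{global} is proved first. We insert a geometric weight into Foschi's Cauchy--Schwarz argument, and use the fact that the weight only has to be controlled on average over product measures. Theorem \ref{local} is proved by a Lyapunov--Schmidt reduction around Gaussians, carried out to all orders. In the analytic case we truncate the expansion at an order which makes the error exponentially smaller than the cost of confining a Gaussian to a short cap. Several ingredients are borrowed. They are the rotation formula of Hundertmark and Zharnitsky \cite{HZ}, the Hermite analysis of the second variation (see Duyckaerts, Merle and Roudenko \cite{DMR}), the missing mass method of Lieb \cite{L} (see also \cite{FLS}), and the combination of compactness with a spectral gap due to Bianchi and Egnell \cite{BE}.

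\medskip
{\bf Notation.} Positive constants $c,C$ may vary between occurrences. We write $f^{\otimes3}(\x)=f(x_1)f(x_2)f(x_3)$. In expressions involving a triple, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The average over an angle $\alpha\in[-\pi,\pi]$ is denoted by $\langle\cdot\rangle$.

\section{Proof of Theorem \ref{global}}

A dilation allows us to assume from now on that $\lambda=1$. Set
$$Q(f)=\frac{\sqrt3}{(2\pi)^3}\|\widehat{f\sigma}\|_6^6=\frac{\sqrt3}{2\pi}\|f\sigma*f\sigma*f\sigma\|_2^2,\qquad D(f)=Q(f)-\|f\|_2^6 .$$
Then $Q(f)\le Q(|f|)$, and $D(f)<0$ means that $\|\widehat{f\sigma}\|_6<\mathbf C_F[1]\|f\|_2$. All arcs below satisfy $|\theta|<\pi/2$, and so have no collinear tangents. We shall use three known results.
\begin{itemize}
\item[(A)] \cite{F} Let $Q_0$ be the functional $Q$ for the parabola $(y,y^2/2)$ with the measure $dy$. Then $Q_0(h)\le\|h\|_2^6$, and the nonzero $h\ge0$ which give equality are the Gaussians.
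\item[(B)] \cite[\S2]{OS1} For some $\beta>0$, and with the supremum taken over subarcs $I$,
$$\|\widehat{f\sigma}\|_6\le C\|f\|_2^{1-\beta/2}\sup_I\Big(\sigma(I)^{-1/4}\int_I|f|^{3/2}d\sigma\Big)^{\beta/3}.$$
\item[(C)] \cite[Proposition 21, Lemma 23]{OS1} Every nonnegative extremizing sequence has a subsequence which either converges to an extremizer or concentrates at a point.
\end{itemize}

Consider three points of the curve, not all equal, with tangent angles $\theta_i$ and curvatures $\kappa_i$. Put $u_i=\sin\theta_i$ and $t_i=\tan(\theta_i/2)$, and define $W>0$ by
\begin{equation}\label{W}
\frac1W=\sum_i\omega_i\,\kappa_i\cos\theta_i\,\frac{1+t_jt_k}{1-t_jt_k},\qquad
\omega_i=\omega_i(u)=\frac{(u_j-u_k)^2}{(u_1-u_2)^2+(u_2-u_3)^2+(u_3-u_1)^2}.
\end{equation}

\begin{lemma}\label{weighted}
For every $f\in L^2(\sigma)$ we have $Q(f)\le\int W\,|f^{\otimes3}|^2\,d\sigma^3$.
\end{lemma}

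\begin{proof}
Prolong $\Gamma$ to the graph of a uniformly convex function defined on the whole tangent line at $p_0$, and extend $f$ by zero. Let $\Sigma$ be the sum of the three points. In terms of their abscissae, a nontrivial fiber $\{\Sigma=\zeta\}$ is a closed convex plane curve which winds once around the diagonal. In arclength coordinates, the vector field
$$\frac{ds_i}{dl}=\sin(\theta_k-\theta_j)$$
is tangent to the fibers, and its length is the Jacobian of $\Sigma$. By the coarea formula, $d\sigma^3=dl\,d\zeta$ and $f\sigma*f\sigma*f\sigma(\zeta)=\oint f^{\otimes3}dl$.

Let $\beta$ be the polar angle of $(u_1,u_2,u_3)$ about the axis $(1,1,1)$. We have $du_i=\kappa_i\cos\theta_i\,ds_i$ and $\sin(\theta_k-\theta_j)=(u_k-u_j)\frac{1+t_jt_k}{1-t_jt_k}$. Hence, along a fiber,
$$d\beta=\sqrt3\,\frac{\sum_i(u_k-u_j)\,du_i}{\sum_i(u_k-u_j)^2}=\frac{\sqrt3}{W}\,dl .$$
The $u_i$ are ordered in the same way as the abscissae, so $\beta$ increases by $2\pi$ in one circuit. Thus
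\begin{equation}\label{period}
\oint W^{-1}dl=2\pi/\sqrt3 .
\end{equation}
By Cauchy--Schwarz, $|\oint f^{\otimes3}dl|^2\le\frac{2\pi}{\sqrt3}\oint W|f^{\otimes3}|^2dl$. Now integrate in $\zeta$.
\end{proof}

\begin{lemma}\label{sign}
Suppose that $\min_\Gamma\kappa=\kappa(p_0)=1$. If $D(f)>0$ for some $f$, then extremizers exist. If $D(f)<0$ for all $f\neq0$ and $p_0$ is the only point where $\kappa=1$, then the conclusions of Theorem \ref{global} hold.
\end{lemma}

\begin{proof}
Gaussians concentrating at an interior point $p$ show that $\mathbf C[\Gamma]\geq \mathbf C_F[\kappa(p)]$; see \cite[\S8.3]{OS1}. Hence $\mathbf C[\Gamma]\ge\mathbf C_F[1]$. As the three points tend to any $p\in\Gamma$, the weight $W$ tends to $1/\kappa(p)$. By Lemma \ref{weighted}, a sequence concentrating at $p$ therefore has $\limsup Q(f_n)\le1/\kappa(p)$. Both assertions follow on applying (C) to the subsequences of $\{|f_n|\}$, where $\{f_n\}$ is extremizing.
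\end{proof}

The function $W$ need not be bounded by $1$. The following bound takes the place of that estimate.

\begin{claim}\label{poly}
If \eqref{barrier} holds, then for any three distinct points of $\Gamma$,
$$W<\widetilde W:=1-\sum_i t_jt_k(1-3t_i^2).$$
\end{claim}

\begin{proof}[Proof of Theorem \ref{global}]
Let $\|f\|_2=1$ and $d\mu=|f|^2d\sigma$. Condition \eqref{barrier} forces $3t^2<1$, where $t=\tan(\theta/2)$. By Lemma \ref{weighted} and Claim \ref{poly},
$$Q(f)<\int\widetilde W\,d\mu^3=1-3\Big(\int t\,d\mu\Big)^2\int(1-3t^2)\,d\mu\le1 .$$
Lemma \ref{sign} now applies.
\end{proof}

\begin{proof}[Proof of Claim \ref{poly}]
Put
$$x_i=t_i^2,\qquad P_i=t_jt_k,\qquad d_i=t_j-t_k,\qquad \pi_i=(t_i-t_j)(t_i-t_k),\qquad |t|^2=\sum_i x_i,$$
so that $x_i,|P_i|<1/3$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the $t_i$. We omit the index $i$ when convenient. The weights $\omega_i$ are proportional to $d^2(1-P)^2(1+x)^2$, and $\kappa\cos\theta\ge\frac{1-x}{(1+x)(1-3x)}$. It therefore suffices to show that $\sum_i d_i^2S_i>0$, where
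$$S=\widetilde W\,\frac{(1-x^2)(1-P^2)}{1-3x}-(1-P)^2(1+x)^2 .$$
For each index, $\widetilde W=1-x-2P+3P^2+6xP+(1-3P)\pi_i$. Substituting this gives $S_i=S_i^0+\pi_iH_i$, where
$$H=\frac{(1-x^2)(1-3P)(1-P^2)}{1-3x},\qquad S^0=\frac{(1+x)(1-P)}{1-3x}\,Z,$$
$$Z=(1+3P)(P+2x)^2-xP(7+3P)(P+2x)-6x^2P .$$
The number $\Delta=d_i^2\pi_i^2>0$ does not depend on $i$. With the notation $[Y]=\sum_iY_i/\pi_i$,
\begin{equation}\label{split}
\sum_id_i^2S_i=\sum_id_i^2S_i^0+\Delta[H].
\end{equation}

We first show that $[H]\geq3|t|^2$. The divided differences
$$[1]=[t]=0,\qquad [x]=[P]=1,\qquad [P^2]=e_2,\qquad [P^3]=e_2^2-e_1e_3\geq0,$$
together with $t_iP_i=e_3$ and $\frac{1-x^2}{1-3x}=1+3x+\frac{8x^2}{1-3x}$, give
$$[H]=-e_2+3(e_2^2-e_1e_3)+9e_3^2+8[\phi],\qquad \phi(t)=\frac{t(t-3e_3)(t^2-e_3^2)}{1-3t^2}.$$
Let $z_i=\sqrt3\,t_i\in(-1,1)$ and $z=z_1z_2z_3$. By partial fractions and the inequality of arithmetic and geometric means,
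$$1+3[\phi]=\frac{1-z^2/9}{2}\Big(\frac{1-z}{\prod(1-z_i)}+\frac{1+z}{\prod(1+z_i)}\Big)\ge\frac{1-z^2}{\prod(1-z_i^2)^{1/2}} .$$
The logarithm of the right side is $\sum_{n\ge1}\big(\sum_i\frac{z_i^{2n}}{2n}-\frac{z^{2n}}n\big)$. This is at least $\frac12\sum_i z_i^2$, because
$$\frac{z^{2n}}n\le\sum_i\frac{z_i^{6n}}{3n}\le\sum_i\Big(\frac{z_i^{6n-2}}{6n-2}+\frac{z_i^{6n}}{6n}\Big).$$
Hence $[\phi]\ge|t|^2/2$, and $[H]\ge4|t|^2-e_2\ge3|t|^2$.

We turn to $Z$. If $P\ge0$, then $Z\ge0$, since $8xP\le(P+2x)^2$ and
$$(7+3P)(P+2x)+6x\le\tfrac{20}3+10P\le8(1+3P).$$
If $P<0\le P+2x$, all three terms of $Z$ are nonnegative. If $Z_i\geq 0$ for every $i$, then \eqref{split} is positive. Suppose that $Z_i<0$ for some $i$. For this index, $q=-P$ and $b=q-2x$ are positive, and completing the square gives
$$Z=(1-3q)b^2-q(7-3q)xb+6qx^2\ \ge\ \Big(1-3q-\frac{q(7-3q)^2}{24}\Big)b^2 .$$
The last fraction increases on $[0,\frac13]$. It is less than $\frac25$ at $q=\frac15$ and equals $\frac12$ at $q=\frac13$. Therefore $q>\frac15$ and $Z\ge-\frac32qb^2$. Moreover $Z<0$ requires $6x<7b$, whence $x<\frac7{60}$ and $b>\frac3{50}$. It follows that
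$$S_i^0\ge-\tfrac{67}{39}\cdot\tfrac43\cdot\tfrac32\,qb^2>-\tfrac72\,qb^2 .$$
Since $x_j,x_k>3q^2>\frac7{60}$, the other two indices have $Z\ge0$. Finally, $|t_j+t_k|\le(1-3q)/\sqrt3$, so
$$-\pi_i=b+t_i^2+t_i(t_j+t_k)\ge b-\tfrac1{12}(1-3q)^2\ge b-\tfrac1{75}\ge\tfrac79b .$$
As $|t|^2\ge2q$, we obtain $\pi_i^2[H]\ge\frac{98}{27}qb^2>\frac72qb^2$. Thus \eqref{split} is at least $d_i^2(S_i^0+\pi_i^2[H])>0$.
\end{proof}

\section{Proof of Theorem \ref{local}}

Parametrize the curve by arclength, with $\gamma(0)=p_0$ and $\kappa(0)=1$. If $p_0$ is an endpoint, let $\Gamma$ correspond to $s\ge0$, and continue the curve smoothly to negative $s$. We work on a fixed short arc $\Gamma_0$ which has $p_0$ in its interior. By Lemma \ref{sign}, our task is to determine the sign of $D$ on short caps.

\subsection{Coordinates}
For small $m$, introduce a coordinate $x$ on $\Gamma_0$ by requiring that the distance from $\gamma(s)$ to the tangent line at $\gamma(m)$ be $\kappa(m)x^2/2$, and that $x$ have the sign of $s-m$. In the orthonormal frame at $\gamma(m)$ the curve is $(X(x),\kappa(m)x^2/2)$. We have $d\sigma=w(x)dx$ and $X'(0)=w(0)=1$.

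For $\x\in\R^3$ near $0$, let $\xi=\sum_i X(x_i)/\sqrt3$, and let $\z$ be the projection of $\x$ onto $(1,1,1)^\perp$. Then $(\xi,\z)$ are local coordinates. By permutation symmetry, $|\x|^2$ is stationary in $\z$ at $\z=0$. Taylor's formula with integral remainder therefore writes $|\x|^2$ as a function of $\xi$ plus $B(\xi,\z)\z\cdot\z$, with $B$ symmetric and $B(0)=I$. Put $\Psi(\x)=(\xi,B^{1/2}\z)$. Let $\Theta_\alpha$ be the rotation of the second variable through the angle $\alpha$, transported to the $\x$ coordinates by $\Psi$. Its orbits are the fibers of $\Sigma$. Polar coordinates in the second variable give
\begin{equation}\label{conv}
\frac{\sqrt3}{2\pi}\,f\sigma*f\sigma*f\sigma(\Sigma\x)=\big\langle(Jf^{\otimes3})(\Theta_\alpha\x)\big\rangle,\qquad J=\frac{w^{\otimes3}}{\kappa(m)|\det\Psi'|}.
\end{equation}
All these objects are smooth in $(m,\x)$, and analytic if the curve is. Note that $J(0)=1/\kappa(m)$ and that $\Theta_\alpha$ preserves $\sum x_i^2$. Since the construction respects permutations, $\Theta_{\pm2\pi/3}$ are the cyclic permutations of the coordinates.

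The linear part of $\Theta_\alpha$ is the rotation $R_\alpha$ about $(1,1,1)$. Its first column has entries $q(\alpha)$ and $q(\alpha\pm2\pi/3)$, where $q(\alpha)=(1+2\cos\alpha)/3$. For $n\ge3$,
\begin{equation}\label{gap}
|\langle q^n\rangle|\le\langle|q|^3\rangle\le\big(\langle q^2\rangle\langle q^4\rangle\big)^{1/2}=\big(\tfrac13\cdot\tfrac{19}{81}\big)^{1/2}<0.28 .
\end{equation}

Let $G_\eps(x)=(2\pi\eps^2)^{-1/4}e^{-x^2/(4\eps^2)}$ and $G=G_1$. Let $\E$ denote expectation when $\x=\eps y$ and $y$ is a standard Gaussian vector in $\R^3$. Let $\E'$ denote expectation in $x_2,x_3$ only, the result being a function of $x=x_1$. For a function $\psi$ put
$$K_\psi(\x)=\Big(\big\langle(J\psi^{\otimes3})(\Theta_\alpha\x)\big\rangle-\psi^{\otimes3}(\x)\Big)(w\psi)(x_2)\,(w\psi)(x_3).$$
The function $G_\eps^{\otimes3}$ is constant on fibers. Hence, for real $\psi,g$ supported near $0$, formula \eqref{conv} gives
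\begin{equation}\label{DF}
D(G_\eps\psi)=\E\big[(w\psi)(x_1)K_\psi\big],\qquad D'(G_\eps\psi)g=6\int g\,G_\eps\,\E'K_\psi\,d\sigma .
\end{equation}

\subsection{The invariants}
The operations $\E$ and $\E'$ act term by term on formal power series in $(\x,\eps)$, and preserve total degree. For small $m$ there is a unique formal series $\psi(x,\eps)$ such that
\begin{equation}\label{formal}
\psi-1\text{ is divisible by }x^3,\qquad \E'K_\psi\text{ has degree at most $2$ in }x .
\end{equation}
Indeed, add $bx^n\eps^l$ to $\psi$, where $n\geq3$. The coefficient of $x^n\eps^l$ in $\E'K_\psi$ changes by $b\,(3\langle q^n\rangle/\kappa(m)-1)$, and the factor in parentheses is nonzero by \eqref{gap}. Every other monomial affected has higher total degree, or the same total degree and lower degree in $x$. So the system is triangular. By uniqueness, $\psi$ is even in $\eps$. With $v=\eps^2$, define smooth functions $D_j(m)$ by
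$$\E\big[(w\psi)(x_1)K_\psi\big]=\sum_{j\ge0}D_j(m)v^j,\qquad\text{and put}\quad \D^j(m,v)=\sum_{i\le j}D_i(m)v^i .$$
In particular $D_0(m)=1/\kappa(m)-1$.

When $k_1=0$, we set $A_1=D_1(0)$. If also $k_2>0$, then $D_0$ has a nondegenerate maximum at $0$. The implicit function theorem then gives numbers $A_i$, independent of $j$ and beginning with this same $A_1$, such that
\begin{equation}\label{Aj}
\max_{m}\D^j(m,v)=\sum_{i=1}^jA_iv^i+O(v^{j+1})\qquad(v\to0).
\end{equation}
The maximum is taken over a small fixed interval around $0$, and it is attained at a point $m=O(v)$. We need $A_2,A_3,\dots$ only when $A_1=0$.

\begin{lemma}\label{values}
If $k_1=0$, then $A_1=(3-2k_2)/6$. If also $k_2=3/2$, then $A_2,A_3,\dots$ have the form stated in Theorem \ref{local}.
\end{lemma}

\begin{proof}
The correction $\psi-1$ has order at least $3$, so it does not affect $D_0$ or $D_1$. At $m=0$ we have $J=1+O(|\x|^2)$, $w=1+O(x^2)$ and $\Theta_\alpha\x=R_\alpha\x+O(|\x|^3)$. A change $b$ in $\psi$ of order $n\ge3$ thus alters the integrand, through degree $n+1$, by $\sum_i\big(\langle b((R_\alpha\x)_i)\rangle-b(x_i)\big)$. This has expectation zero. Hence $D_2(0)$ can also be computed with $\psi=1$.

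Take $m=\nu\eps^2$ with $\nu$ fixed, and let $\mu$ be the probability measure proportional to $G_\eps^2\sigma$ on $\Gamma_0$. Integrals against $\mu^3$ will be restricted to a small fixed ball in $\x$. Such a ball is a union of fibers, and the restriction causes only exponentially small errors. Let $T=\frac{\sqrt3}{2\pi}\sigma*\sigma*\sigma\circ\Sigma$. Then $D(G_\eps)/\|G_\eps\|_2^6$ is given by $\int(T-1)\,d\mu^3$. By the proof of Lemma \ref{weighted}, $T=\frac1{2\pi}\oint W\,d\beta$. By \eqref{period}, $\oint T^2W^{-1}dl=\oint T\,dl$. The density of $\mu^3$ is constant on fibers, so
\begin{equation}\label{TW}
\int (T-1)\,d\mu^3=\int (W-1)\,d\mu^3-\int\frac{(W-T)^2}{W}\,d\mu^3 .
\end{equation}

Since $k_1=0$, we have $u=m+x+O(|(m,x)|^3)$, and both $w$ and $du/dx$ are $1+O(|(m,x)|^2)$. Our integrals thus reduce to Gaussian ones. Write $\E_*Y=3\E[\omega_1(y)Y]$. Put
$$Y_0=\frac{y_1+y_2+y_3}{\sqrt3},\qquad Y_1=\frac{2y_1-y_2-y_3}{\sqrt6},\qquad Y_2=\frac{y_2-y_3}{\sqrt2}.$$
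Then $3\omega_1=2Y_2^2/(Y_1^2+Y_2^2)$. Under $\E_*$, the variable $Y_0$ is an independent standard Gaussian, and $Y_1^2,Y_2^2,Y_1^4,Y_1^2Y_2^2,Y_2^4$ have means $\frac12,\frac32,1,1,5$. From $y_1=(Y_0+\sqrt2Y_1)/\sqrt3$ and $y_2y_3=\frac16(\sqrt2Y_0-Y_1)^2-\frac12Y_2^2$ we get
\begin{equation}\label{moments}
\E_*y_1^2=\tfrac23,\quad \E_*y_1^4=\tfrac{13}9,\quad \E_*y_2y_3=-\tfrac13,\quad \E_*y_2^2y_3^2=\tfrac{10}9,\quad \E_*|y|^2y_2y_3=-\tfrac53 .
\end{equation}

In \eqref{W} we have $\kappa\cos\theta=1+\frac{k_2-1}2u^2+O(u^3)$ and
$$\frac{1+t_jt_k}{1-t_jt_k}=1+\tfrac12u_ju_k+\tfrac18u_ju_k(u_j^2+u_ju_k+u_k^2)+O(|u|^6).$$
In the frame at $p_0$, the coordinates of $\Sigma$ are $\sum u_i$ and $|u|^2/2$, up to $O(|u|^3)$. In particular $|u|$ varies by a bounded factor along a fiber. So $W-T=O(|u|^2)$, and the last term of \eqref{TW} is $O(\eps^4)$. By \eqref{moments},
$$A_1=-\tfrac{k_2-1}2\cdot\tfrac23+\tfrac16=\tfrac{3-2k_2}6 .$$

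Now let $k_2=3/2$. Then $u=s+s^3/12+O(s^4)$, so
$$\kappa\cos\theta=1+\tfrac14u^2+\tfrac{k_3}6u^3+\big(\tfrac{k_4}{24}-\tfrac58\big)u^4+O(u^5).$$
Put $e=\sum_i u_ju_k$. We have $\sum_i\omega_i(u_i^2+2u_ju_k)=e$, because $\sum_i\omega_i(u_i-u_j)(u_i-u_k)=0$. Therefore
$$W=1-\frac e4+\frac{e^2}{16}-\sum_i\omega_i\Big(\frac{k_3}6u_i^3+\Big(\frac{k_4}{24}-\frac58\Big)u_i^4+\frac{u_ju_k(|u|^2+u_ju_k)}8\Big)+O(|u|^5).$$
The function $e=\frac12(\sum u_i)^2-\frac12|u|^2$ is constant on fibers up to $O(|u|^3)$. Hence the last term of \eqref{TW} is now $O(\eps^6)$. Moreover $\int e\,d\mu^3=3(\int u\,d\mu)^2=3m^2+O(\eps^5)$, $\int e^2d\mu^3=3\eps^4+O(\eps^5)$, and $\int\sum_i\omega_iu_i^3\,d\mu^3=2m\eps^2+O(\eps^5)$. Using \eqref{moments} for the remaining terms,
$$\D^2(\nu v,v)=\Big(-\frac34\nu^2-\frac{k_3}3\nu+\frac3{16}-\frac{13}9\Big(\frac{k_4}{24}-\frac58\Big)+\frac5{72}\Big)v^2+o(v^2).$$
Maximizing in $\nu$ gives $A_2=\frac{167}{144}+\frac{k_3^2}{27}-\frac{13k_4}{216}$, as stated.

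It remains to treat general $j$. The terms of degree $n$ in $w,J,\psi$, and those of degree $n+1$ in $X,\Theta_\alpha$, depend only on $\kappa(m),\dots,\kappa^{(n)}(m)$. Their Taylor coefficients at $m=0$ are polynomials in the $k_i$. So the coefficient of $m^l$ in $D_i(m)$ is a polynomial in $k_3,\dots,k_{2i+l}$. By \eqref{Aj}, $A_j$ equals $D_j(0)$ plus a polynomial in those coefficients with $i<j$ and $i+l\le j$. These do not involve $k_{2j}$.

Increase $k_{2j}$ by $\delta$, and take $m=0$. The data $w,J,\psi,\Theta_\alpha$ change only in degree at least $2j$. By the first paragraph, the resulting change in $D_j(0)$ can be computed with $\psi=1$, and hence from \eqref{TW}. The functions $W-1$ and $T-1$ are $O(|\x|^2)$, while $T$, $w$ and the $\omega_i$ change by $O(|\x|^{2j})$. So only the change in $W$ matters at order $\eps^{2j}$. It equals $-\frac{\delta}{(2j)!}\sum_i\omega_i(\x)x_i^{2j}+O(|\x|^{2j+1})$. This proves the assertion, with $c_j=\E_*y_1^{2j}/(2j)!>0$.
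\end{proof}

\subsection{Approximate critical points}
Let $\psi_n$ be the homogeneous part of degree $n$ of the series defined by \eqref{formal}.

\begin{lemma}\label{gevrey}
If the curve is analytic near $p_0$, there are $\rho,C>0$ such that every $\psi_n$ extends holomorphically to $|m|\le\rho$ and satisfies $|\psi_n(x,\eps)|\le C^n(|x|+\sqrt n\,|\eps|)^n$ for all complex $x,\eps$.
\end{lemma}

\begin{proof}
Fix $N\ge3$. We solve a version of \eqref{formal} which is correct through degree $N$, for complex parameters
$$|m|\le\rho,\qquad |\eps|\le\rho^2/\sqrt N .$$
Constants in this proof are independent of $N$ and of the small number $\rho$.

Define $\E'_N$ by replacing the Gaussian law of each of $y_2,y_3$ with the $N$-point Gauss--Hermite quadrature measure; see \cite{Sz}. This probability measure is supported in $[-2\sqrt N,2\sqrt N]$. Its moments agree with the Gaussian ones through order $2N-1$, and each of its even moments is at most the Gaussian one. Thus $x_2=\eps y_2$ and $x_3=\eps y_3$ satisfy $h:=|x_2|+|x_3|\le4\rho^2$. Also, $\Omega:=\exp(C\rho^2(y_2^2+y_3^2))$ satisfies $\E_N'\Omega^3=1+O(\rho^2)$.

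Let $|x|\le\rho$, and let $x_i'$ be the components of $\Theta_\alpha(x,x_2,x_3)$. We claim that
\begin{equation}\label{domain}
x_i'=q(\alpha_i)x+O(\rho^2),\qquad |x_i'|\le\rho+Ch^2/\rho,
\end{equation}
where the $\alpha_i$ are $\alpha$ and $\alpha\pm2\pi/3$. The first estimate is Taylor's formula. Since $\Theta_{\pm2\pi/3}$ are the cyclic permutations, it suffices to prove the second for $i=1$ and $|\alpha|\le\pi$. At $\alpha=0$ we have $x_1'=x$. If also $h=0$, conservation of $\sum_i (x_i')^2$ gives $\partial_\alpha x_1'=0$ there. Consequently
$$x_1'=q(\alpha)x+O(\alpha^2\rho^2)+O(|\alpha|h).$$
As $|q(\alpha)|\le1-c\alpha^2$, we obtain $|x_1'|\le\rho-\frac c2\rho\alpha^2+C|\alpha|h\le\rho+Ch^2/\rho$.

Let $\|\cdot\|$ be the supremum norm on the disc $|x|\le\rho$. Let $\mathcal P$ be the space of polynomials of degree at most $100N$ which are divisible by $x^3$. For $b\in\mathcal P$, the maximum principle, applied inside and outside the disc, gives $|b(z)|\le\|b\|\,|z/\rho|^3\max(1,|z/\rho|)^{100N}$. By \eqref{domain},
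\begin{equation}\label{bern}
|b(x_i')|\le\|b\|\,(|q(\alpha_i)|+C\rho)^3\,\Omega .
\end{equation}
Moreover $J-1$, $w-1$, $b(x_2)$ and $b(x_3)$ are $O(\rho)$ when $\|b\|\le1$. For such $b$,
$$b+\E_N'K_{1+b}=Lb+M(b),\qquad Lb=\E'_N\sum_i\langle b(x_i')\rangle,\qquad \|M(b)\|\le C(\rho+\|b\|^2).$$
By \eqref{gap} and \eqref{bern}, $\|Lb\|\le(0.84+C\rho)\|b\|$. On the disc $|x|\le\rho/2$, Cauchy's estimate and \eqref{domain} give $Lb(x)=3\langle b(qx)\rangle+O(\rho\|b\|)$. Hence the quadratic Taylor polynomial of $Lb$ has norm $O(\rho\|b\|)$.

Let $\mathcal V$ be the operator which subtracts the quadratic Taylor polynomial and then applies $(100\,\mathcal F_{100N}-\mathcal F_N)/99$. Here $\mathcal F_n$ is the Fej\'er mean, which multiplies the $l$-th Taylor coefficient by $(1-l/n)_+$ and has norm $1$. Thus $\mathcal V$ is uniformly bounded, maps into $\mathcal P$, and preserves the coefficients of $x^3,\dots,x^N$. For small $\rho$ we have $\|\mathcal VL\|\le\frac{101}{99}(0.84+C\rho)\le0.9$. The map $\mathcal VM$ is holomorphic and $O(\rho)$ on the ball $\|b\|\le2\sqrt\rho$, so it has Lipschitz constant $O(\sqrt\rho)$ on the ball $\|b\|\le\sqrt\rho$. Hence $\mathcal V(L+M)$ is a contraction of the latter ball into itself, for some $\rho$ independent of $N$.

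Its fixed point $b$ is holomorphic in $(m,\eps)$, and the coefficients of $x^3,\dots,x^N$ in $\E_N'K_{1+b}$ vanish. Since $\E'_N$ and $\E'$ agree through degree $N$, the Taylor series of $1+b$ in $(x,\eps)$ solves the triangular system \eqref{formal} through that degree. So $\psi_N$ is the homogeneous part of degree $N$ of $b$. It follows that $|\psi_N|\le1$ for $|x|\le\rho$ and $|\eps|\le\rho^2/\sqrt N$. Homogeneity completes the proof.
\end{proof}

Fix a sufficiently small $r>0$. For $j\ge1$, $|m|\le r$ and $0<\eps\le r/\sqrt j$, put
$$\psi^j=\sum_{n\le2j}\psi_n,\qquad F^j_{m,\eps}=G_\eps\,\psi^j\,\mathbf 1_{\{|x|\le r\}}.$$

\begin{lemma}\label{approx}
There are constants $B_j$ such that $F=F^j_{m,\eps}$ and $\eta=B_j\eps^{2j+1}$ satisfy
$$|D(F)-\D^j(m,\eps^2)|\le\eta,\qquad |D'(F)g|\le\eta\|g\|_2$$
for every real $g$ which is supported in $\{|x|\le r\}$ and orthogonal in $L^2(\sigma)$ to $G_\eps$, $xG_\eps$ and $x^2G_\eps$. Also $|\psi^j-1|\le C|x|$ for $|x|\le r$. In the analytic case $C$ is independent of $j$, we may take $B_j=(Cj)^{j+1/2}$, and $|D_j(m)|\le(Cj)^j$ for complex $|m|\le r$.
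\end{lemma}

\begin{proof}
Let $\phi$ be either $K_\psi$ or $(w\psi)(x_1)K_\psi$, formed with $\psi^j\mathbf 1_{\{|x|\le r\}}$ in place of $\psi$, and set equal to zero outside $[-r,r]^3$. The cutoffs have no effect when $|\x|<r$, because $\Theta_\alpha$ preserves $|\x|$. The Taylor polynomial $\phi_*$ of $\phi$ of degree $2j$ in $(\x,\eps)$ therefore agrees with that of the formal integrand. As $\phi$ is bounded,
$$|\phi-\phi_*|\le C_j(|\x|+\sqrt j\,\eps)^{2j+1}\qquad\text{for all }\x\in\R^3 .$$
The right side has Gaussian $L^2$ norm at most $C_j(C\sqrt j\,\eps)^{2j+1}$. For the first choice of $\phi$, the polynomial $\E'\phi_*$ has degree at most $2$ in $x$. For the second, $\E\phi_*=\D^j(m,\eps^2)$. Both estimates now follow from \eqref{DF} and Cauchy--Schwarz. The bound for $\psi^j-1$ holds because this polynomial vanishes at $x=0$.

In the analytic case, Lemma \ref{gevrey} shows that $|\psi^j|\le2$ on a fixed complex neighborhood of $0$ in the variables $(m,x,\sqrt j\,\eps)$. Hence, if $r$ is small, $\phi$ is bounded uniformly in $j$. Without the cutoffs it is also holomorphic and uniformly bounded on a fixed neighborhood of $0$ in $(m,\x,\sqrt j\,\eps)$. By Cauchy's estimates, the bound for $\psi^j-1$ is uniform, we may take $C_j=C^{j}$, and the part of $\phi$ of degree $2j$ is at most $C^j(|\x|+\sqrt j\,\eps)^{2j}$. Taking the expectation of that part bounds $D_j$.
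\end{proof}

\subsection{Reduction to the approximate critical points}

\begin{proposition}\label{reduction}
Let $\Gamma_n$ be caps whose lengths tend to $0$, and suppose that each supports a function $f_n\neq0$ with $D(f_n)\ge0$. Fix $j\ge1$ and put $j_n=j$. Along a subsequence there are $m_n\to0$ and $\eps_n\to0$ such that $F_n=F^{j_n}_{m_n,\eps_n}$ and $\eta_n=B_{j_n}\eps_n^{2j_n+1}$ satisfy
\begin{equation}\label{key}
\frac13\int_{\Gamma_0\setminus\Gamma_n}F_n^2\,d\sigma\le\D^{j_n}(m_n,\eps_n^2)+2\eta_n ,
\end{equation}
and the left side tends to $0$. In the analytic case one may instead arrange that $j_n\eps_n^2\to\delta$, for any prescribed $0<\delta\le r^2/4$.
\end{proposition}

\begin{proof}
We may assume that $f_n\ge0$ and $\|f_n\|_2=1$.

\emph{Step 1: rescaling.} Let $m_n,\eps_n\to0$ be arbitrary. Using the coordinate $x$ based at $m_n$, define the isometry $U_n:L^2(\Gamma_0)\to L^2(\R)$ by $U_nf(y)=(\eps_nw(\eps_ny))^{1/2}f(\eps_ny)$. Let $I_n$ be the range of $y$; these intervals exhaust $\R$. A linear change of variables gives
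$$Q(f)=\frac{\sqrt3\,\|E_nU_nf\|_6^6}{(2\pi)^3\kappa(m_n)},\qquad
E_nh(\xi,\tau)=\int_{I_n}h(y)\,w(\eps_ny)^{1/2}e^{-i(\xi X(\eps_ny)/\eps_n+\tau y^2/2)}dy .$$
By \eqref{TS}, the operators $E_n:L^2\to L^6$ are uniformly bounded. Let $E$ be the corresponding operator for the parabola. We claim that
\begin{align}
h_n\to h\text{ in }L^2\quad&\Longrightarrow\quad E_nh_n\to Eh\text{ in }L^6,\label{strong}\\
h_n\rightharpoonup h\text{ in }L^2\quad&\Longrightarrow\quad \Phi\, E_nh_n\to \Phi\, Eh\text{ in }L^3\text{ for every }\Phi\in L^6.\label{weak}
\end{align}
For \eqref{strong} it suffices to consider $h_n=h\in C_c^\infty$. Then there is pointwise convergence, and van der Corput's lemma supplies the majorant $C(1+|\xi|+|\tau|)^{-1/2}\in L^6$. For \eqref{weak}, the contribution of $|y|\le Y$ converges pointwise and boundedly. The contribution of $|y|>Y$ is $O(Y^{-1/2})$ in $L^2(d\tau)$ for each $\xi$, by Plancherel's theorem in the variable $y^2/2$. So $E_nh_n\to Eh$ in $L^2_{\rm loc}$, and by interpolation in $L^3_{\rm loc}$. Approximating $\Phi$ by bounded functions of compact support proves \eqref{weak}.

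\emph{Step 2: convergence to a Gaussian.} By (B) and Cauchy--Schwarz, there are subarcs of $\Gamma_n$, say with midpoints $\gamma(m_n)$ and lengths $\eps_n$, over which $\int f_n\,d\sigma\ge c\,\eps_n^{1/2}$. Along a subsequence, therefore, $U_nf_n\rightharpoonup h$ with $h\geq0$ and $h\ne0$. Write $U_nf_n=h_n'+h_n''$, where $h_n'$ is the restriction of $h$ to $|y|\le\eps_n^{-1/2}$. By \eqref{strong} and \eqref{weak}, $E_nh_n'\cdot E_nh_n''\to0$ in $L^3$. Hence the cross terms in $\|E_nh_n'+E_nh_n''\|_6^6$ tend to $0$. The functions $U_n^{-1}h_n''$ are supported in arcs which shrink to $p_0$, and $W\to1$ uniformly on these arcs. By Lemma \ref{weighted} and (A),
$$1\le Q_0(h)+(1-\|h\|_2^2)^3\le\|h\|_2^6+(1-\|h\|_2^2)^3 .$$
This forces $\|h\|_2=1=Q_0(h)$. Thus the convergence is strong, and $h$ is a Gaussian.

\emph{Step 3: choice of parameters.} If $(m_n,\eps_n)$ is replaced by $(m_n+b_1\eps_n,b_2\eps_n)$, the limit becomes $b_2^{1/2}h(b_1+b_2y)$. This holds locally uniformly in $(b_1,b_2)$, because the coordinate changes converge to affine maps in $C^1_{\rm loc}$. We may therefore assume that $h=G$. In the analytic variant we now put $j_n=\lfloor\delta/\eps_n^2\rfloor$. By Lemma \ref{approx}, the rescalings of $F^{j_n}_{m,\eps}$ also tend to $G$.

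For $(m,\eps)=(m_n+b_1\eps_n,b_2\eps_n)$, take the inner products of $b_0f_n-F^{j_n}_{m,\eps}$ with $(x/\eps)^lG_\eps$, $l=0,1,2$. They depend continuously on $(b_0,b_1,b_2)$. Near $(1,0,1)$ they converge uniformly to the inner products of $b_0b_2^{1/2}G(b_1+b_2y)-G(y)$ with $y^lG$. The limiting map has a nondegenerate zero at $(1,0,1)$, since the three parameter derivatives of the last function form a basis of ${\rm span}\{G,yG,y^2G\}$. By Brouwer degree, the original maps have zeros which tend to $(1,0,1)$. After renaming the parameters, we find that a positive multiple of $f_n$ equals
$$F_n+\tau_ng_n,\qquad 0\le\tau_n\to0,\qquad\|g_n\|_2=1,$$
where $g_n$ satisfies the conditions of Lemma \ref{approx}. Along a subsequence, $U_ng_n\rightharpoonup g=G\sum_{l\ge3}a_lH_l$. Here the $H_l$ are the orthonormal Hermite polynomials, and $\sum a_l^2\le1$.

\emph{Step 4: the second variation.} By \eqref{strong} and \eqref{weak}, the coefficient of $\tau^2$ in $Q(F_n+\tau g_n)$ tends to that in $Q_0(G+\tau g)$. For the parabola, \eqref{conv} becomes the formula $Q_0(h)=\|\Pi h^{\otimes3}\|_2^2$ of \cite{HZ}, where $\Pi$ is the orthogonal projection which averages over the rotations $R_\alpha$. These rotations fix $G^{\otimes3}$ and include the cyclic permutations. Since $g\perp G$, the limiting coefficient is
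$$9\|\Pi(g\otimes G\otimes G)\|_2^2=9\sum_{l\ge3}\langle q^l\rangle a_l^2\le2.52,$$
by Mehler's formula and \eqref{gap}. The coefficient of $\tau^2$ in $\|F_n+\tau g_n\|_2^6$ tends to $3$, and all higher coefficients are bounded. By Lemma \ref{approx}, for large $n$,
$$0\le D(F_n+\tau_ng_n)\le\D^{j_n}(m_n,\eps_n^2)+2\eta_n-\tfrac13\tau_n^2 .$$
Finally, $f_n$ vanishes outside $\Gamma_n$, so the integral in \eqref{key} is at most $\tau_n^2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{local}]
We begin with the assertions of nonexistence. In each of them $p_0$ is a strict local minimum of $\kappa$ on $\Gamma$. By Lemma \ref{sign}, it suffices to derive a contradiction from the conclusion of Proposition \ref{reduction}.

In case (i), let $A_j<0$ be the first nonzero invariant. By \eqref{Aj}, the right side of \eqref{key} is at most $A_j\eps_n^{2j}+O(\eps_n^{2j+1})$. This is negative for large $n$.

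In case (iii), take $j=1$. If $(k_1,k_2)\neq(0,0)$, then $D_0(m)\le-cm^2$ for small $m\ge0$. The mass of $F_n$ on $\{s<0\}$ tends to $0$, so $m_n/\eps_n\to+\infty$. The right side of \eqref{key} is at most $-cm_n^2+C\eps_n^2$, which is again negative for large $n$.

In case (ii), let the curve be analytic. By Lemma \ref{approx}, $|\D^j(m,v)-D_0(m)|\le C\delta_0$ for complex $|m|\le r$ and $|v|\le\delta_0/j$, provided $\delta_0$ is small. Recall that $D_0(m)=-\frac34m^2+O(m^3)$. By Cauchy's estimates and Rouch\'e's theorem, we can fix a small disc around $0$ and then $\delta_0$, both independent of $j$, so that $\D^j(\cdot,v)$ has exactly one critical point in the disc. The critical value $M_j(v)$ is holomorphic and bounded by $1$. For real $v$, the function $\D^j(\cdot,v)$ is concave on the real diameter of the disc, and $M_j(v)$ is its maximum there. All the $A_i$ vanish, so \eqref{Aj} and Schwarz's lemma give
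$$|M_j(v)|\le(j|v|/\delta_0)^{j+1}.$$
Apply Proposition \ref{reduction} with $j_n\eps_n^2\to\delta$. Since $\eta_n=(Cj_n\eps_n^2)^{j_n+1/2}$, a small choice of $\delta$ makes the right side of \eqref{key} at most $e^{-j_n}$ for large $n$. On the other hand, $\Gamma_n\subset\{|x|\le r_n\}$ with $r_n\to0$, and $\psi^{j_n}\ge\frac12$ on $[r_n,r_n+\eps_n]$. The left side of \eqref{key} is therefore at least $c\exp(-r_n^2/\eps_n^2)=e^{-o(j_n)}$. As $j_n\to\infty$, this is a contradiction.

For the assertions of existence, it suffices by Lemma \ref{sign} to find on each cap a function with $D>0$. In case (i), let $A_j>0$ be the first nonzero invariant. Take $m=0$ if $j=1$, and otherwise take the maximizer in \eqref{Aj} for $v=\eps^2$. Then $D(F^j_{m,\eps})=A_j\eps^{2j}+O(\eps^{2j+1})$. In case (iii) with $k_1=k_2=0$, take $m=\eps^{3/4}$. Since $D_0(m)=O(m^3)$ and $D_1(0)=\frac12$, we get $D(F^1_{m,\eps})=\frac12\eps^2+O(\eps^{9/4})$. In both cases, restricting the function to a fixed cap changes $D$ by less than any power of $\eps$.

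It remains to construct the smooth example in (ii). For a fixed function $f$ of arclength, $D(f)$ is lower semicontinuous under uniform convergence of the curvature, by Fatou's lemma. Since $c_j\ne0$, Borel's theorem provides a smooth curvature $\kappa_*$ with $\kappa_*(0)=1$ and $\kappa_*'(0)=0$ for which all $A_j$ vanish. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and put
$$\kappa(s)=\kappa_*(s)-\sum_{n\ge2}\delta_ns^{2n}\big(1-\chi(s/s_n)\big),$$
where $\delta_n,s_n\in(0,1)$ are chosen successively as follows. The terms preceding the $n$-th vanish near $0$. If we include those terms and then subtract $\delta_ns^{2n}$, we obtain a curve with $A_1=\dots=A_{n-1}=0<A_n$. This curve carries a function $f_n$ supported in $|s|\le1/n$ with $D(f_n)>0$. The inequality persists if $s_n$ and all later $\delta_l$ are small enough. The $C^n$ norm of the $n$-th term is at most $C_n\delta_n$, uniformly in $s_n$, so we can also make the series converge in $C^\infty$. The resulting $\kappa$ has the same Taylor series at $0$ as $\kappa_*$, and every cap supports some $f_n$. Hence $p_0$ is of existence type.
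\end{proof}

\medskip
The question in \cite{OS2} was posed for the graphs of $\frac12y^2+ay^4+by^5+cy^6+O(|y|^7)$ near $0$, with $\frac3{16}\le a\le\frac14$ in our normalization. Here $k_2=24a-3$, so short caps have no extremizers for any $a>\frac3{16}$. At $a=\frac3{16}$ one has $k_3=120b$ and $k_4=720c-96$, and so
$$A_2=\frac{111}{16}+\frac{1600}3b^2-\frac{130}3c .$$
Thus short caps of the quartic $\frac12y^2+\frac3{16}y^4$ have extremizers, and they lose them when a term $cy^6$ with $c>\frac{333}{2080}$ is added.

We do not know whether an analytic curve can have all $A_j$ equal to zero; Theorem \ref{local} is complete for analytic curves in either case. Nor do we claim that \eqref{barrier} is optimal beyond second order. The curve with $\lambda/\kappa=\cos(\sqrt{3/2}\,\theta)$ violates \eqref{barrier}, yet it has $A_1=0$ and $A_2=-\frac{17}{288}$. This suggests the following.

\begin{question}
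Does Theorem \ref{global} remain true if the right side of \eqref{barrier} is replaced by $\cos(\sqrt{3/2}\,\theta(p))$?
\end{question}

\end{document}
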